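\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title[Large deviations for multi-valued SDEs]{A Short Proof of Large Deviations for Multi-valued Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Freidlin--Wentzell large deviation principle of Ren, Xu and Zhang for the flow of a multivalued stochastic differential equation from a single moment estimate. The weak continuity of the skeleton map, which is the hard step in earlier proofs, follows from that estimate by the Cameron--Martin formula.
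\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a maximal monotone operator on $\mR^m$, put $D:=\overline{D(A)}$, and let $W=(W^k)_{k\in\mN}$ be independent standard Brownian motions. We study the multivalued stochastic differential equation (MSDE) with small noise
\begin{equation}\label{sde}
\left\{\begin{array}{l}
\dif X^\eps(t)\in b(X^\eps(t))\dif t+\sqrt\eps\,\sigma(X^\eps(t))\dif W(t)-A(X^\eps(t))\dif t,\\
X^\eps(0)=x\in D,\qquad \eps\in(0,1).
\end{array}\right.
\end{equation}
Diffusions reflected in a convex domain are the basic example. C\'epa \cite{ce,ce2} solved (\ref{sde}) for Lipschitz coefficients, and Zhang \cite{zh} for monotone $b$. In a solution, the term $A(X^\eps)\dif t$ is represented by a continuous process $K^\eps$ of finite variation.

Large deviations were obtained by Anderson and Orey \cite{ao} for reflection in a smooth domain, and by C\'epa \cite{ce} for MSDEs on the line. Ren, Xu and Zhang \cite{rxz} settled the general case, for the whole flow $(t,x)\mapsto X^\eps(t,x)$; see \cite{rwz} for an extension. They apply the weak convergence criterion of Budhiraja and Dupuis \cite{bd}. The hard part is to pass to the limit along weakly convergent controls. This is done with the Arzel\`a--Ascoli theorem, an integration by parts, and C\'epa's bound on the total variation of $K^\eps$.

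A shorter route was opened by Matoussi, Sabbagh and Zhang \cite{msz}, and by the related work of Salins \cite{sa}. The criterion of \cite{msz} has two conditions:
\begin{enumerate}[(a)]
\item the controlled process is close to the skeleton, that is, to the solution of the noiseless equation with the same control;
\item the skeleton depends continuously on the control, for the weak topology on balls.
\end{enumerate}
For MSDEs, (a) is a routine estimate and the difficulty moves to (b). In the treatments of McKean--Vlasov MSDEs with a fixed initial condition, (b) is approached by compactness and identification of the limit \cite{lz}, or again by integration by parts and C\'epa's bound \cite{mq}.

Our observation is that \emph{(a) implies (b)}, whatever the equation. The average of a bounded Wiener functional shifted by $h$ is weakly continuous in $h$ on balls, and (a) approximates the skeleton uniformly by such averages. So only (a) has to be checked, and $K^\eps$ enters it through a sign alone. We need no bound on the variation of $K^\eps$, no modulus of continuity in time, no tightness and no Skorohod representation. We quote no large deviation criterion either. Beyond the solvability of the equations and basic facts on monotone operators, the tools are It\^o's formula and representation theorem, Girsanov's theorem and Kolmogorov's criterion.

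We have not found the implication (a)$\Rightarrow$(b) in the literature. The other ingredients are known. Averages of shifted functionals appear as skeletons in the work of Borell and Ledoux on Wiener chaos (see \cite{le}). The comparison in (a) is taken from \cite{msz,sa}; see also \cite{chk} for ordinary SDEs. The optimal change of measure is F\"ollmer's \cite{fo}, and our use of it is the easy, weak form of the Bou\'e--Dupuis formula \cite{bod,leh}. The supermartingale in Lemma \ref{est} is a standard form of the stochastic Gronwall argument (cf.\ \cite{sc}). Kolmogorov's criterion gives uniformity in $x$, as it does in \cite{rxz}.

Section 2 fixes the notation and proves a large deviation criterion with one hypothesis. Section 3 states the theorem and verifies that hypothesis. Constants $C$ may change from line to line, but never depend on $\eps$, the control or the initial points.

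\section{Preliminaries}

A map $A:\mR^m\to2^{\mR^m}$ has domain $D(A):=\{x:A(x)\neq\emptyset\}$ and graph $\mathrm{Gr}(A):=\{(x,y):y\in A(x)\}$. It is \emph{monotone} if $\ip{x-x'}{y-y'}\geq0$ for all $(x,y),(x',y')\in\mathrm{Gr}(A)$. It is \emph{maximal monotone} if, in addition, it has no proper monotone extension. The following facts are classical; see \cite[Chapters II and III]{br}, and also \cite{bb} for (iii).

\begin{proposition}\label{mono}
Let $A$ be maximal monotone on $\mR^m$, with $\mathrm{Int}(D(A))\neq\emptyset$.
\begin{enumerate}[(i)]
\item $D=\overline{D(A)}$ is convex. The maps $J_n:=(\mathrm{id}+A/n)^{-1}$ are defined and $1$-Lipschitz on $\mR^m$, and $J_nz\to z$ for $z\in D$.
\item If $c:\mR^m\to\mR^m$ is continuous and monotone, then $A+c$ is maximal monotone.
\item For $x\in D$ and $f\in L^1(0,T;\mR^m)$, there is a unique absolutely continuous $y_f$ with $y_f(0)=x$ and $\dot y_f+A(y_f)\ni f$ a.e. Moreover, $|y_f(t)-y_{f'}(t)|\leq\int_0^t|f-f'|\dif s$.
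\end{enumerate}
\end{proposition}

Fix $T>0$. We work on a complete probability space $(\Omega,\cF,P)$, and $(\cF_t)_{t\leq T}$ is the augmented filtration of $W$. This is no restriction, because the solutions of (\ref{sde}) are strong.

\begin{definition}\label{sol}
A solution of (\ref{sde}) is a continuous adapted pair $(X,K)$ such that, almost surely, $X$ takes values in $D$, $K$ has finite variation,
$$
X(t)=x+\int_0^tb(X(s))\dif s+\sqrt\eps\int_0^t\sigma(X(s))\dif W(s)-K(t),
$$
and, for each continuous adapted $\mathrm{Gr}(A)$-valued process $(\alpha,\beta)$,
\begin{equation}\label{vi}
\ip{X(t)-\alpha(t)}{\dif K(t)-\beta(t)\dif t}\geq0\quad\text{as a measure.}
\end{equation}
\end{definition}

We use Kolmogorov's criterion in the following form (see \cite[Theorem I.2.1]{ry} and its proof).

\begin{proposition}\label{kol}
Let $p>2m$, and let $\xi(y)$, $y\in[-1,1]^m$, be random variables in a separable Banach space with $\|\xi(y)-\xi(y')\|_{L^p}\leq R|y-y'|^{1/2}$. Then $\xi$ has a continuous version, and for this version $\mE\sup_y\|\xi(y)-\xi(0)\|\leq C_{m,p}R$.
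\end{proposition}

Let $\ell^2_T$ be the Hilbert space of paths $h=\int_0^\cdot\dot h(s)\dif s$ with $\dot h\in L^2(0,T;l^2)$, normed by $\|h\|^2:=\int_0^T\|\dot h(s)\|_{l^2}^2\dif s$. Let $\cA^\eps$ be the set of $\ell^2_T$-valued random variables $u$ such that $\dot u$ is predictable and
$$
L^u:=\exp\Big(\frac1{\sqrt\eps}\int_0^T\ip{\dot u}{\dif W}-\frac1{2\eps}\|u\|^2\Big)
$$
has mean one. This set contains every deterministic $h\in\ell^2_T$. For $u\in\cA^\eps$, write $\mE^u$ for expectation under $\dif P^u:=L^u\dif P$; the dependence on $\eps$ is suppressed. By Girsanov's theorem, $\tilde W:=W-u/\sqrt\eps$ is a sequence of independent Brownian motions under $P^u$. Since $\eps\log L^u=\sqrt\eps\int_0^T\ip{\dot u}{\dif\tilde W}+\frac12\|u\|^2$, we have
\begin{equation}\label{ent}
\eps\,\mE^u\log L^u=\tfrac12\mE^u\|u\|^2\qquad\text{whenever }\mE^u\|u\|^2<\infty.
\end{equation}

Let $(\mS,\rho)$ be a Polish space with $\rho\leq1$. Let $Z^\eps$, $\eps\in(0,1)$, be $\cF_T$-measurable random variables in $\mS$, and let $Z_0:\ell^2_T\to\mS$ be Borel. Define
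$$
I(f):=\tfrac12\inf\{\|h\|^2:h\in\ell^2_T,\ Z_0(h)=f\},\qquad\inf\emptyset:=\infty.
$$
We call $I$ a \emph{rate function} if all the sets $\{I\leq r\}$, $r<\infty$, are compact. Our only hypothesis is the following.

\medskip
\noindent{\bf (LD)} For every $N>0$,
$$
\omega_N(\eps):=\sup_{u\in\cA^\eps}\mE^u\big[\rho(Z^\eps,Z_0(u))\,1_{\{\|u\|\leq N\}}\big]\longrightarrow0\quad\text{as }\eps\to0.
$$

\begin{theorem}\label{crit}
Suppose that {\bf (LD)} holds.
\begin{enumerate}[(i)]
\item If $h_n\to h$ weakly in $\ell^2_T$, then $Z_0(h_n)\to Z_0(h)$. In particular, $I$ is a rate function.
\item If $g:\mS\to[0,N^2/2]$ is $\kappa$-Lipschitz, then
$$
\Big|\eps\log\mE e^{-g(Z^\eps)/\eps}+\inf_{\mS}(g+I)\Big|\leq\kappa\,\omega_N(\eps).
$$
\item $\{Z^\eps\}$ satisfies the large deviation principle with rate function $I$: for closed $F\subset\mS$ and open $G\subset\mS$,
$$
\limsup_{\eps\to0}\eps\log P(Z^\eps\in F)\leq-\inf_FI,\qquad
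\liminf_{\eps\to0}\eps\log P(Z^\eps\in G)\geq-\inf_GI.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $\eps$, and choose $N$ larger than $\|h\|$ and all $\|h_n\|$. For deterministic $k,k'\in\ell^2_T$ we have $\mE[L^kL^{k'}]=e^{\ip{k}{k'}/\eps}$. Hence $(L^{h_n})$ is bounded in $L^2(P)$, and $\mE[L^{h_n}L^k]\to\mE[L^hL^k]$ for every $k$. So $L^{h_n}\to L^h$ weakly in the closed linear span of the $L^k$, and therefore weakly in $L^2(P)$. By the triangle inequality,
$$
\rho(Z_0(h_n),Z_0(h))\leq\mE^{h_n}\rho(Z_0(h_n),Z^\eps)+\mE\big[L^{h_n}\rho(Z^\eps,Z_0(h))\big].
$$
The first term is at most $\omega_N(\eps)$. The second converges to $\mE^h\rho(Z^\eps,Z_0(h))$, which is also at most $\omega_N(\eps)$. Letting $n\to\infty$ and then $\eps\to0$ gives $Z_0(h_n)\to Z_0(h)$.

Closed balls of $\ell^2_T$ are weakly sequentially compact, so their images under $Z_0$ are compact. Thus $\{I\leq r\}=\bigcap_{N>\sqrt{2r}}Z_0(\{\|h\|\leq N\})$ is compact.

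(ii) Put
$$
\Lambda_\eps:=-\eps\log\mE e^{-g(Z^\eps)/\eps},\qquad
\Lambda:=\inf_\mS(g+I)=\inf_{h\in\ell^2_T}\big\{g(Z_0(h))+\tfrac12\|h\|^2\big\}.
$$
Taking $h=0$ shows that $\Lambda\leq N^2/2$, and that the last infimum may be restricted to $\|h\|\leq N$. For such $h$, Jensen's inequality and (\ref{ent}) give
\begin{align*}
\Lambda_\eps=-\eps\log\mE^h\big[e^{-g(Z^\eps)/\eps}/L^h\big]
&\leq\mE^hg(Z^\eps)+\tfrac12\|h\|^2\\
&\leq g(Z_0(h))+\tfrac12\|h\|^2+\kappa\,\omega_N(\eps).
\end{align*}
Hence $\Lambda_\eps\leq\Lambda+\kappa\,\omega_N(\eps)$.

For the reverse inequality, let $L:=\exp\big((\Lambda_\eps-g(Z^\eps))/\eps\big)$. It has mean one and lies between two positive constants. By It\^o's representation theorem,
$$
L(t):=\mE[L\,|\,\cF_t]=1+\int_0^t\ip{\phi}{\dif W},\qquad\mE\int_0^T\|\phi\|_{l^2}^2\dif s<\infty,
$$
for a predictable $\phi$. (For countably many Brownian motions, condition on the first $n$ of them and let $n\to\infty$, using It\^o's isometry.) Set $\dot u(t):=\sqrt\eps\,\phi(t)/L(t)$. Then $L=L^u$, $u\in\cA^\eps$ and $\mE^u\|u\|^2<\infty$. Since $\Lambda_\eps=g(Z^\eps)+\eps\log L^u$, formula (\ref{ent}) yields
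$$
\Lambda_\eps=\mE^u\big[g(Z^\eps)+\tfrac12\|u\|^2\big].
$$
On $\{\|u\|>N\}$ the integrand is at least $N^2/2\geq\Lambda$. On $\{\|u\|\leq N\}$ it is at least $\Lambda-\kappa\rho(Z^\eps,Z_0(u))$. Hence $\Lambda_\eps\geq\Lambda-\kappa\,\omega_N(\eps)$.

(iii) This is the usual deduction from (ii); cf.\ \cite[Section 1.2]{de}. Let $F\neq\emptyset$ be closed and $r<\inf_FI$. The compact set $\{I\leq r\}$ is at positive distance from $F$, so $g:=j\rho(\cdot,F)$ satisfies $\inf(g+I)\geq r$ for large $j$. As $P(Z^\eps\in F)\leq\mE e^{-g(Z^\eps)/\eps}$, the upper bound follows.

Next, let $G$ contain the ball of radius $\delta>0$ around a point $f$ with $I(f)<\infty$. Take $g:=j\rho(\cdot,f)$ with $j\delta>I(f)$. Then $\mE e^{-g(Z^\eps)/\eps}\leq P(Z^\eps\in G)+e^{-j\delta/\eps}$ and $\inf(g+I)\leq I(f)<j\delta$. This gives $\liminf_{\eps\to0}\eps\log P(Z^\eps\in G)\geq-I(f)$.
\end{proof}

\begin{remark}\rm
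Part (i) uses {\bf (LD)} for deterministic controls only. When $Z^\eps=\Gamma^\eps(W)$, the law of $Z^\eps$ under $P^h$ is the law of $\Gamma^\eps(W+h/\sqrt\eps)$ under $P$. Hence the second condition of \cite[Theorem 3.2]{msz} always follows from the first.
\end{remark}

\section{Main Result and Proof}

The hypotheses are those of \cite{rxz}. The coefficient $\sigma$ takes values in the Hilbert--Schmidt operators from $l^2$ to $\mR^m$, whose norm is written $\|\cdot\|_2$.
\begin{enumerate}[{\bf (H1)}]
\item $A$ is maximal monotone and $\mathrm{Int}(D(A))\neq\emptyset$.
\item $b$ is continuous with at most polynomial growth, and there are $C_b,C_\sigma>0$ such that, for all $x,y\in\mR^m$,
$$
\ip{x-y}{b(x)-b(y)}\leq C_b|x-y|^2,\qquad\|\sigma(x)-\sigma(y)\|_2\leq C_\sigma|x-y|.
$$
\end{enumerate}
Under these hypotheses, (\ref{sde}) has a unique strong solution $(X^\eps(\cdot,x),K^\eps(\cdot,x))$ for each $x\in D$; see \cite{ce2,zh}. For $h\in\ell^2_T$, let $X^h(\cdot,x)$ be the solution of the skeleton equation
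\begin{equation}\label{skel}
\dif X^h(t)\in b(X^h(t))\dif t+\sigma(X^h(t))\dot h(t)\dif t-A(X^h(t))\dif t,\quad X^h(0)=x.
\end{equation}

For completeness we recall why $X^h$ exists. Let $f\mapsto y_f$ be the solution map of Proposition \ref{mono}(iii) for the maximal monotone operator $A+C_b\,\mathrm{id}-b$. The Picard iterates of $y\mapsto y_{C_by+\sigma(y)\dot h}$ converge uniformly, because $C_b+C_\sigma\|\dot h\|_{l^2}$ is integrable. Their limit solves (\ref{skel}), with an absolutely continuous $K^h$ such that $\dot K^h\in A(X^h)$ a.e. In particular (\ref{vi}) holds. Uniqueness follows from Proposition \ref{sign} below and Gronwall's lemma. Each iterate is norm-continuous in $h$ and non-anticipating. So $X^h(t,x)$ is Borel in $h$, and $(X^u,K^u)$ is adapted for $u\in\cA^\eps$.

Let $\mS:=C([0,T]\times D;D)$ carry the topology of locally uniform convergence, which is the one used in \cite{rxz}. Let $\pi$ be the nearest-point projection onto the closed convex set $D$; it is $1$-Lipschitz. Then $\mS$ is Polish for the metric
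$$
\rho(f,f'):=\sum_{n\geq1}2^{-n}\Big(1\wedge\sup_{t\leq T,\ y\in[-1,1]^m}\big|(f-f')(t,\pi(ny))\big|\Big).
$$

\begin{theorem}[Ren, Xu and Zhang \cite{rxz}]\label{main}
Under {\bf (H1)} and {\bf (H2)}, the flows $X^\eps$, $\eps\in(0,1)$, have versions in $\mS$, and these satisfy the large deviation principle in $\mS$ with the rate function
$$
I(f)=\tfrac12\inf\{\|h\|^2:h\in\ell^2_T,\ X^h=f\}.
$$
\end{theorem}

By Theorem \ref{crit}, it suffices to check {\bf (LD)} for $Z^\eps=X^\eps$ and $Z_0(h)=X^h$. We start from C\'epa's monotonicity inequality \cite{ce2}, and include its short proof.

\begin{proposition}\label{sign}
Let $(Y,K)$ and $(Y',K')$ be continuous adapted pairs satisfying (\ref{vi}), with $Y,Y'$ valued in $D$ and $K,K'$ of finite variation. Then $\ip{Y-Y'}{\dif K-\dif K'}\geq0$.
\end{proposition}

\begin{proof}
Put $\bar Y:=(Y+Y')/2\in D$, $\alpha:=J_n\bar Y$ and $\beta:=n(\bar Y-\alpha)\in A(\alpha)$. Adding (\ref{vi}) for the two pairs gives
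$$
\ip{Y-\alpha}{\dif K}+\ip{Y'-\alpha}{\dif K'}\geq2n|\bar Y-\alpha|^2\dif t\geq0.
$$
By Proposition \ref{mono}(i), $\alpha\to\bar Y$ uniformly on $[0,T]$ as $n\to\infty$. So the left side tends to $\frac12\ip{Y-Y'}{\dif K-\dif K'}$.
\end{proof}

Fix $\eps\in(0,1)$ and $u\in\cA^\eps$, and write $Y_{\sqrt\eps}:=X^\eps$ and $Y_0:=X^u$. Under $P^u$, these processes solve the same equation, with noise levels $\theta=\sqrt\eps$ and $\theta=0$:
\begin{equation}\label{both}
\dif Y_\theta=b(Y_\theta)\dif t+\sigma(Y_\theta)\dot u\,\dif t+\theta\sigma(Y_\theta)\dif\tilde W-\dif K_\theta.
\end{equation}
The next lemma is the only estimate on the equation that we need.

\begin{lemma}\label{est}
For $p\geq2$ and $N>0$ there is a constant $C$ such that, for all $\theta,\theta'\in\{0,\sqrt\eps\}$ and $x,x'\in D$,
$$
\Big\|1_{\{\|u\|\leq N\}}\sup_{t\leq T}|Y_\theta(t,x)-Y_{\theta'}(t,x')|\Big\|_{L^p(P^u)}
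\leq C\big(|x-x'|+|\theta-\theta'|(1+|x'|)\big).
$$
\end{lemma}

\begin{proof}
Write $Y:=Y_\theta(\cdot,x)$ and $Y':=Y_{\theta'}(\cdot,x')$. Fix $(a,a^*)\in\mathrm{Gr}(A)$, and set
$$
U:=1+|Y'-a|^2,\qquad V:=|Y-Y'|^2+(\theta-\theta')^2U.
$$
By {\bf (H2)}, $\|\sigma(Y')\|_2^2\leq CU$. Hence the diffusion coefficient
$$
\Gamma:=\theta\big(\sigma(Y)-\sigma(Y')\big)+(\theta-\theta')\sigma(Y')
$$
of $Y-Y'$ satisfies $\|\Gamma\|_2^2\leq CV$.

Apply It\^o's formula to (\ref{both}) and use {\bf (H2)}. We treat the $\dif K$ terms by Proposition \ref{sign} in the first inequality below, and by (\ref{vi}) with $(\alpha,\beta)=(a,a^*)$ in the second:
\begin{align*}
\dif|Y-Y'|^2&\leq\big[2(C_b+C_\sigma\|\dot u\|_{l^2})|Y-Y'|^2+\|\Gamma\|_2^2\big]\dif t+2\ip{Y-Y'}{\Gamma\dif\tilde W},\\
\dif U&\leq\big[2C_b|Y'-a|^2+2\ip{Y'-a}{b(a)-a^*+\sigma(Y')\dot u}+\|\sigma(Y')\|_2^2\big]\dif t\\
&\qquad+2\theta'\ip{Y'-a}{\sigma(Y')\dif\tilde W}.
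\end{align*}
Therefore
$$
\dif V\leq C(1+\|\dot u\|_{l^2}^2)V\dif t+\dif M,\qquad\dif\langle M\rangle\leq CV^2\dif t,
$$
where $M$ is the local martingale part of $V$ under $P^u$. By It\^o's formula for $V^p$, there is a constant $c$ such that
$$
S(t):=V(t)^p\exp\Big(-c\int_0^t(1+\|\dot u\|_{l^2}^2)\dif s\Big)
$$
is a nonnegative local supermartingale. The maximal inequality gives $P^u(\sup_tS(t)>r^2)\leq1\wedge(S(0)/r^2)$. Integrating over $r>0$, we get
$$
\mE^u\sup_{t\leq T}S(t)^{1/2}\leq2S(0)^{1/2}=2V(0)^{p/2}.
$$
On $\{\|u\|\leq N\}$ we have $|Y-Y'|^p\leq e^{c(T+N^2)/2}S^{1/2}$. Since $V(0)^{1/2}\leq|x-x'|+|\theta-\theta'|(1+|x'-a|)$, the lemma follows.
\end{proof}

\begin{lemma}\label{ld}
$X^\eps$ has a version in $\mS$, the map $h\mapsto X^h$ is Borel from $\ell^2_T$ to $\mS$, and {\bf (LD)} holds with $\omega_N(\eps)\leq C_N\eps^{1/4}$.
\end{lemma}

\begin{proof}
Take $p=2m+1$, and regard paths as elements of the Banach space $C([0,T];\mR^m)$. Lemma \ref{est} with $u=0$ and $\theta=\theta'=\sqrt\eps$ lets us apply Proposition \ref{kol} to $y\mapsto X^\eps(\cdot,\pi(ny))$ for each $n$. This gives a version of $X^\eps$ in $\mS$. Lemma \ref{est} with $u=h$ and $\theta=\theta'=0$ shows that $X^h\in\mS$. The map $h\mapsto X^h$ is Borel because the evaluations generate the Borel $\sigma$-field of $\mS$.

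Now fix $u\in\cA^\eps$ and $n\in\mN$, and consider the continuous field
$$
\xi(y):=1_{\{\|u\|\leq N\}}(X^\eps-X^u)(\cdot,\pi(ny)),\qquad y\in[-1,1]^m.
$$
Since $|\pi(ny)|\leq Cn$, Lemma \ref{est} gives
$$
\|\xi(y)\|_{L^p(P^u)}\leq Cn\sqrt\eps,\qquad\|\xi(y)-\xi(y')\|_{L^p(P^u)}\leq Cn|y-y'|,
$$
with $C$ independent of $n$. The first bound also controls the increments. Taking the geometric mean of the two bounds, we obtain
$$
\|\xi(y)-\xi(y')\|_{L^p(P^u)}\leq Cn\,\eps^{1/4}|y-y'|^{1/2}.
$$
Proposition \ref{kol} and the bound on $\xi(0)$ now give $\mE^u\sup_y\|\xi(y)\|_\infty\leq Cn\,\eps^{1/4}$. Multiplying by $2^{-n}$ and summing over $n$, we conclude that
$$
\mE^u\big[\rho(X^\eps,X^u)\,1_{\{\|u\|\leq N\}}\big]\leq C\eps^{1/4}.\qedhere
$$
\end{proof}

Theorem \ref{main} follows from Lemma \ref{ld} and Theorem \ref{crit}.

\begin{remark}\rm
The interior of $D(A)$ and the growth of $b$ are used only to solve (\ref{sde}) and (\ref{skel}). The proof also shows that the Laplace limit holds with error $O(\eps^{1/4})$ for every bounded Lipschitz function on $(\mS,\rho)$.
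\end{remark}

\begin{thebibliography}{99}

\bibitem{ao} R.F. Anderson and S. Orey, Small random perturbation of dynamical systems with reflecting boundary, Nagoya Math. J. 60 (1976), 189--216.

\bibitem{bb} P. B\'enilan and H. Br\'ezis, Solutions faibles d'\'equations d'\'evolution dans les espaces de Hilbert, Ann. Inst. Fourier 22 (1972), no. 2, 311--329.

\bibitem{bod} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, Ann. Probab. 26 (1998), 1641--1659.

\bibitem{br} H. Br\'ezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{bd} A. Budhiraja and P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, Probab. Math. Statist. 20 (2000), 39--61.

\bibitem{ce} E. C\'epa, \'Equations diff\'erentielles stochastiques multivoques, S\'eminaire de Probabilit\'es XXIX, Lecture Notes in Math. 1613, Springer, 1995, 86--107.

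\bibitem{ce2} E. C\'epa, Probl\`eme de Skorohod multivoque, Ann. Probab. 26 (1998), 500--532.

\bibitem{chk} D. Criens, C. Hartmann and M. Kupper, An $L^p$-variational formula on Wiener space, arXiv:2609.15828.

\bibitem{de} P. Dupuis and R.S. Ellis, A Weak Convergence Approach to the Theory of Large Deviations, Wiley, 1997.

\bibitem{fo} H. F\"ollmer, An entropy approach to the time reversal of diffusion processes, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985, 156--163.

\bibitem{le} M. Ledoux, A note on large deviations for Wiener chaos, S\'eminaire de Probabilit\'es XXIV, Lecture Notes in Math. 1426, Springer, 1990, 1--14.

\bibitem{leh} J. Lehec, Representation formula for the entropy and functional inequalities, Ann. Inst. H. Poincar\'e Probab. Statist. 49 (2013), 885--899.

\bibitem{lz} W. Liu and F. Zhu, Large and moderate deviation for multivalued McKean--Vlasov stochastic differential equation, arXiv:2208.09919.

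\bibitem{mq} Y. Ma and H. Qiao, Small noise asymptotic behaviors for path-dependent multivalued McKean--Vlasov stochastic differential equations, arXiv:2605.07272.

\bibitem{msz} A. Matoussi, W. Sabbagh and T. Zhang, Large deviation principles of obstacle problems for quasilinear stochastic PDEs, Appl. Math. Optim. 83 (2021), 849--879; arXiv:1712.02169.

\bibitem{rwz} J. Ren, J. Wu and H. Zhang, General large deviations and functional iterated logarithm law for multivalued stochastic differential equations, arXiv:1505.02334.

\bibitem{rxz} J. Ren, S. Xu and X. Zhang, Large deviations for multivalued stochastic differential equations, J. Theoret. Probab. 23 (2010), 1142--1156; arXiv:0912.5271, arXiv:1104.5096.

\bibitem{ry} D. Revuz and M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer, 1999.

\bibitem{sa} M. Salins, Equivalences and counterexamples between several definitions of the uniform large deviations principle, Probab. Surv. 16 (2019), 99--142; arXiv:1712.07231.

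\bibitem{sc} M. Scheutzow, A stochastic Gronwall lemma, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 16 (2013), 1350019.

\bibitem{zh} X. Zhang, Skorohod problem and multivalued stochastic evolution equations in Banach spaces, Bull. Sci. Math. 131 (2007), 175--217.

\end{thebibliography}

\end{document}
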